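\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}^{d-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of Riesz means asymptotics]{A short proof of two-term asymptotics for Riesz means on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Larson have shown that the Riesz means of every positive order of the Dirichlet and Neumann eigenvalues of a bounded Lipschitz set obey a two-term Weyl law. We derive their theorem by dominated convergence. The majorant comes from the mean value property of eigenfunctions, and the pointwise limit from a blow-up at the boundary. Both boundary conditions and all orders are treated at once, and no earlier two-term expansion is used. A quantitative version of the blow-up gives their uniform bound for convex sets, with a power in place of the logarithm in the Neumann remainder.
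\end{abstract}

\maketitle

\section{Introduction and main results}

According to Weyl's law \cite{We}, the number of Laplace eigenvalues below a large threshold is determined, to leading order, by the volume of the underlying set. The next term is expected to be proportional to the area of the boundary. Ivrii \cite{Iv} proved this for smooth sets whose periodic billiard trajectories have measure zero. Frank and Larson \cite{FL25} discovered that, once the counting function is replaced by a Riesz mean of any positive order, Lipschitz regularity suffices and the billiard condition can be dropped. Our aim is to give a short and direct proof of their result.

We first fix the setting. Let $\Omega\subset\R^d$, $d\geq2$, be a bounded open set with Lipschitz boundary. For $\#\in\{{\rm D},{\rm N}\}$ let $-\Delta_\Omega^\#$ be the operator associated with the form $\int_\Omega|\nabla u|^2\,dx$ on $H^1_0(\Omega)$ and $H^1(\Omega)$, respectively, and let $\lambda_n$ be its eigenvalues, counted with multiplicity. The Riesz means and the semiclassical constants are
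\[
\Tr(-\Delta_\Omega^\#-\lambda)_-^\gamma=\sum_n(\lambda-\lambda_n)_+^\gamma\,,
\qquad
L^{\rm sc}_{\gamma,d}=\int_{\R^d}(1-|\xi|^2)_+^\gamma\,\frac{d\xi}{(2\pi)^d}\,.
\]
Throughout, \emph{the upper sign in $\pm$ and $\mp$ refers to the Neumann case and the lower sign to the Dirichlet case}. We define $\mathcal R_\Omega^\#(\lambda)$ by
\[
\Tr(-\Delta_\Omega^\#-\lambda)_-^\gamma
=L^{\rm sc}_{\gamma,d}|\Omega|\lambda^{\gamma+\frac d2}
\pm\frac14L^{\rm sc}_{\gamma,d-1}\Haus(\partial\Omega)\lambda^{\gamma+\frac{d-1}2}
+\mathcal R_\Omega^\#(\lambda)\,.
\]
The main theorem is the following, which is \cite[Theorem 1.1]{FL25}.

\begin{theorem}[Frank and Larson]\label{thm:main}
Let $d\geq2$, $\gamma>0$ and $\#\in\{{\rm D},{\rm N}\}$. For every bounded open set $\Omega\subset\R^d$ with Lipschitz boundary,
\[
\mathcal R_\Omega^\#(\lambda)=o\bigl(\lambda^{\gamma+\frac{d-1}2}\bigr)\qquad\text{as }\lambda\to\infty\,.
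\]
\end{theorem}

The Dirichlet case with $\gamma\geq1$ had been settled in \cite{FL20}, following work of Frank and Geisinger \cite{FG} on smoother sets. The analogous expansion of the heat trace is due to Brown \cite{Br}.

For convex sets the method can be made quantitative. We write $d_\Omega(x)=\dist(x,\Omega^c)$ and $r_{\rm in}(\Omega)=\sup d_\Omega$.

\begin{theorem}\label{thm:convex}
Let $d\geq2$, $\gamma>0$ and $0<\beta<\min\{\gamma,1\}$. There is a constant $C=C(d,\gamma,\beta)$ such that, for all bounded, open, convex $\Omega\subset\R^d$ and all $\lambda>0$,
\begin{align*}
|\mathcal R_\Omega^{\rm D}(\lambda)|&\leq C\,\Haus(\partial\Omega)\lambda^{\gamma+\frac{d-1}2}\bigl(r_{\rm in}(\Omega)\sqrt\lambda\bigr)^{-\beta/5},\\
|\mathcal R_\Omega^{\rm N}(\lambda)|&\leq C\,\Haus(\partial\Omega)\lambda^{\gamma+\frac{d-1}2}\Bigl[\bigl(r_{\rm in}(\Omega)\sqrt\lambda\bigr)^{-\beta/5}+\bigl(r_{\rm in}(\Omega)\sqrt\lambda\bigr)^{1-d}\Bigr].
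\end{align*}
\end{theorem}

This contains \cite[Theorem 1.2]{FL25}. There the Dirichlet exponent is $\alpha/11$, with $\alpha=1$ if $\gamma\geq1$ and any $\alpha<\gamma$ otherwise, so it suffices to take $\beta=1/2$ and $\beta=\alpha$, respectively. The Neumann remainder in \cite{FL25}, and in the later survey \cite{FL26b}, gains only a power of $\ln(r_{\rm in}(\Omega)\sqrt\lambda)$. To our knowledge the power gain in this case is new.

\subsection*{Outline of the method}
The proof of Theorem \ref{thm:main} in \cite{FL25} is indirect. It starts from the two-term expansions in \cite{FL20} and \cite{Br}, and combines them with Karamata's theorem to treat $\gamma=1$. A pointwise bound, obtained from Tauberian remainder theorems, gives an error of the right order for small $\gamma$. Finally, a convexity theorem of Riesz interpolates between the two. The variant in \cite[Section 6.1]{FL25} replaces \cite{FL20} by the Berezin--Li--Yau and Kr\"oger inequalities and keeps the other ingredients. Brown's theorem in turn rests on a division of the boundary layer into good and bad parts and on heat kernel estimates in the good part; see \cite{FL26a,Ke} for recent accounts.

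We work with the given $\gamma$ from start to finish. As in \cite{FL25}, the difference between the Riesz mean and the volume term is written as the integral of a local error. In units where $\lambda=1$, we show two things about this error.
\begin{enumerate}
\item[(a)] It is $O((1+t)^{-1-\beta})$ at distance $t$ from the boundary. The local spectral measure is viewed as a measure on $\R^d$, where the mean value formula says that a suitable mollification of it is \emph{exactly} a multiple of Lebesgue measure. One estimate of a second difference then gives the decay.
\item[(b)] It converges to the error of a half-space whenever the sets converge to that half-space. The same mean value formula expresses point values through a fixed test function, so weak convergence of resolvents is enough.
\end{enumerate}
By Rademacher's theorem, (b) applies at almost every boundary point, and by (a) we may integrate. No rate or uniformity is needed in (b), which is why the good and bad sets disappear.

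Apart from textbook analysis, this proof uses only Nash's inequality and the $L^1$-contractivity of the heat semigroup. For Theorem \ref{thm:convex} we also use the Li--Yau heat kernel bound and $H^2$-regularity on convex sets. No result of \cite{Br,FL20,FL25,FL26a} is assumed.

\subsection*{Structure of the paper}
Sections \ref{sec:bulk} and \ref{sec:blowup} establish (a) and (b), and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:convex} and Appendix \ref{app} are needed only for Theorem \ref{thm:convex}.

From now on we fix $\gamma>0$ and $0<\beta<\min\{\gamma,1\}$. Constants implied by $\lesssim$ depend only on $d,\gamma,\beta$. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\hat\phi(\xi)=\int e^{-i\xi\cdot z}\phi(z)\,dz$.

\section{A pointwise one-term Weyl law}\label{sec:bulk}

\subsection{Main results of this section}
Let $\Omega$ be a bounded open set with Lipschitz boundary, let $H=-\Delta_\Omega^\#$, and let $(u_n)$ be a real orthonormal basis with $Hu_n=\lambda_nu_n$. Denote by $\sigma_\kappa$ the rotation invariant probability measure on $\{\xi\in\R^d:|\xi|=\kappa\}$, $\kappa\geq0$. For $x\in\Omega$ we introduce the measure
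\[
\mu_{\Omega,x}:=\sum_nu_n(x)^2\,\sigma_{\sqrt{\lambda_n}}
\]
on $\R^d$ and the local error
\[
E_\Omega(x):=\int f\,d\mu_{\Omega,x}-L^{\rm sc}_{\gamma,d}\,,\qquad\text{where}\quad f(\xi):=(1-|\xi|^2)_+^\gamma\,.
\]
Thus $\int_\Omega E_\Omega\,dx=\Tr(H-1)_-^\gamma-L^{\rm sc}_{\gamma,d}|\Omega|$.

\begin{proposition}\label{prop:bulk}
If $R:=d_\Omega(x)\geq1$, then
\[
|E_\Omega(x)|\lesssim R^{-1-\beta}
\qquad\text{and}\qquad
\mu_{\Omega,x}\bigl(\{\xi:\bigl||\xi|-1\bigr|\leq 1/R\}\bigr)\lesssim R^{-1}.
\]
\end{proposition}

The second inequality is a by-product, used only in Section \ref{sec:convex}. Close to the boundary a crude bound will do.

\begin{lemma}\label{lem:nash}
There is a constant $C_\Omega$ such that $\sum_{\lambda_n\leq\lambda}u_n(x)^2\leq C_\Omega\lambda^{d/2}$ for all $x\in\Omega$ and $\lambda\geq1$.
\end{lemma}

\subsubsection*{Historical remarks}
The first bound in Proposition \ref{prop:bulk} is a weaker form of \cite[Theorem 2.1]{FL25}, where the exponent is $1+\gamma$; see also \cite{Sa} for $\gamma=1$. We owe to these papers the insight that, for $\gamma>0$, the local error is integrable in the distance to the boundary. The use of mean value formulas for spectral functions is classical and was developed systematically by Il'in \cite{Il}. Convolution with a band-limited kernel is the basic device in the work of Levitan \cite{Le} and H\"ormander \cite{Ho}. Lemma \ref{lem:nash} is well known (see \cite[Section 2.4]{Da}), and the proof below is Nash's \cite{Na}.

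\subsection{The a priori bound and the mean value formula}

\begin{proof}[Proof of Lemma \ref{lem:nash}]
Since $\Omega$ has an extension operator that is bounded on both $L^1$ and $H^1$, Nash's inequality
\[
\|v\|_2^{2+4/d}\leq C_\Omega\|v\|_{H^1}^2\|v\|_1^{4/d}
\]
holds for $v\in H^1(\Omega)$. Let $0\leq\phi\in C_c^\infty(\Omega)$ have integral one and put $v_s=e^{-s(H+1)}\phi$. As $\|v_s\|_1\leq1$, the function $y(s)=\|v_s\|_2^2$ satisfies $y'=-2\|v_s\|_{H^1}^2\leq-2C_\Omega^{-1}y^{1+2/d}$. Hence $y(s)\leq C_\Omega's^{-d/2}$, and
\[
\sum_{\lambda_n\leq\lambda}(u_n,\phi)^2\leq e^4\,y(1/\lambda)\leq e^4C_\Omega'\lambda^{d/2}.
\]
Now let $\phi$ concentrate at $x$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $x\in\Omega$, $R=d_\Omega(x)$ and $\phi\in C_c^\infty(B_R)$. If $\phi$ is radial, then
\begin{equation}\label{eq:mean}
\int u_n(x+z)\phi(z)\,dz=u_n(x)\,\hat\phi(\xi)\qquad\text{whenever }|\xi|^2=\lambda_n\,.
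\end{equation}
Whether or not $\phi$ is radial,
\begin{equation}\label{eq:inversion}
\int\hat\phi\,d\mu_{\Omega,x}=\phi(0)\,.
\end{equation}
\end{lemma}

\begin{proof}
The averages over rotations of $z\mapsto u_n(x+z)$ and of $z\mapsto u_n(x)e^{-i\xi\cdot z}$ are smooth radial solutions of $-\Delta v=\lambda_nv$ in $B_R$ with the same value at the origin. Hence they coincide, which gives \eqref{eq:mean}.

By Lemma \ref{lem:nash} the integral in \eqref{eq:inversion} converges absolutely. Neither side changes when $\phi$ is averaged over rotations, so we may assume that $\phi$ is radial. The function $\phi(\cdot-x)$ belongs to the domain of every power of $H$. By Lemma \ref{lem:nash} and the Cauchy--Schwarz inequality, its eigenfunction expansion therefore converges uniformly. Evaluating it at $x$ and using \eqref{eq:mean}, we obtain \eqref{eq:inversion}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bulk}}
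We abbreviate $\mu=\mu_{\Omega,x}$.

\emph{Step 1. Mollifying the measure.}
Fix a radial $0\leq\eta\in C_c^\infty(B_{1/2})$ such that $\rho:=\hat\eta^2\geq0$ has integral one, and put $\rho_R(\xi)=R^d\rho(R\xi)$. Every translate of $\rho_R$ is the Fourier transform of some $\phi\in C_c^\infty(B_R)$ with $\phi(0)=(2\pi)^{-d}$. Thus \eqref{eq:inversion} and Tonelli's theorem give
\begin{equation}\label{eq:exact}
\int g*\rho_R\,d\mu=(2\pi)^{-d}\int g\,d\xi\qquad\text{for all measurable }g\geq0\,.
\end{equation}
With $g=f$ this says that
\begin{equation}\label{eq:error}
E_\Omega(x)=\int(f-f*\rho_R)\,d\mu\,.
\end{equation}
Next, let $\delta(\xi)=\bigl||\xi|-1\bigr|$ and
\[
W(\xi)=(1+R\delta(\xi))^{\beta-2}(1+|\xi|)^{1-d}.
\]
Moving $\xi$ by at most $1/R$ changes $W$ by a bounded factor, so $W\lesssim W*\rho_R$. By \eqref{eq:exact}, and since $\beta<1$,
\begin{equation}\label{eq:weight}
\int W\,d\mu\lesssim\int W\,d\xi\lesssim\int_\R(1+R|p|)^{\beta-2}\,dp\lesssim R^{-1}.
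\end{equation}
This implies the second assertion.

\emph{Step 2. Mollifying $f$.}
The function $f$ is H\"older continuous with exponent $\beta$, and $|D^2f|\lesssim\delta^{\beta-2}$ away from the unit sphere. It follows that
\[
|f(\xi+\omega)+f(\xi-\omega)-2f(\xi)|\lesssim s^2(s+\delta(\xi))^{\beta-2}\qquad\text{for }|\omega|\leq s\,.
\]
Indeed, use Taylor's formula if $\delta(\xi)\geq2s$ and H\"older continuity otherwise. We replace $\omega$ by $\omega/R$ and take $s=(1+|\omega|)/R$. The left side then vanishes unless $|\xi|\leq1+|\omega|$, and so
\[
|f(\xi+\omega/R)+f(\xi-\omega/R)-2f(\xi)|\lesssim(1+|\omega|)^{d+1}R^{-\beta}W(\xi)
\]
for all $\xi,\omega\in\R^d$. Integration against the even Schwartz function $\rho(\omega)$ yields $|f-f*\rho_R|\lesssim R^{-\beta}W$. The first assertion now follows from \eqref{eq:error} and \eqref{eq:weight}.\qed

\section{Pointwise asymptotics near the boundary}\label{sec:blowup}

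At distance $t$ from the boundary of a half-space, the method of images gives the local error $\pm K(t)$, where
\[
K(t):=\int_{\R^d}f(\xi)\cos(2t\xi_d)\,\frac{d\xi}{(2\pi)^d}\,.
\]
We show that this value is stable under a weak notion of convergence of sets. The first step of the proof is a standard argument from the theory of varying domains; compare \cite{Mo,RT}.

\begin{proposition}\label{prop:blowup}
Let $\Pi=\{z:z\cdot\nu<t\}$ with $|\nu|=1$ and $t>0$. Let $\Omega_j$ be bounded open sets with Lipschitz boundary. Assume that each compact subset of $\Pi$ is contained in $\Omega_j$ for large $j$, and that each compact subset of $\R^d\setminus\overline\Pi$ is disjoint from $\Omega_j$ for large $j$. Then $E_{\Omega_j}(0)\to\pm K(t)$.
\end{proposition}

\begin{proof}
Fix a radial $0\leq\phi\in C_c^\infty(B_{\min\{t,1\}})$, not identically zero. Then $\hat\phi(\xi)=\int\phi(z)\cos(\xi\cdot z)\,dz>0$ for $|\xi|\leq1$. We take $j$ so large that $\Omega_j$ contains the convex hull of $\supp\phi$.

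\emph{Step 1. Resolvents.}
Let $s>0$ and $v_j=(-\Delta_{\Omega_j}^\#+s)^{-1}\phi$. Extend $v_j$ and $F_j:=\nabla v_j$ by zero to $\R^d$. For $\psi$ in the form domain of $-\Delta_{\Omega_j}^\#$,
\begin{equation}\label{eq:weak}
\int(F_j\cdot\nabla\psi+sv_j\psi)\,dz=\int\phi\psi\,dz\,.
\end{equation}
The choice $\psi=v_j$ shows that $(v_j,F_j)$ is bounded in $L^2(\R^d)$. Let $(v,F)$ be a weak limit point. By assumption it vanishes almost everywhere outside $\Pi$, and $F=\nabla v$ in $\Pi$, so $v\in H^1(\Pi)$. In the Dirichlet case $F=\nabla v$ holds in all of $\R^d$, so $v\in H_0^1(\Pi)$.

We may pass to the limit in \eqref{eq:weak} for $\psi\in C_c^\infty(\Pi)$ in the Dirichlet case, and for $\psi\in C_c^\infty(\R^d)$ in the Neumann case. These functions are dense in the form domain of $-\Delta_\Pi^\#$. Hence, in $\Pi$,
\[
v=(-\Delta_\Pi^\#+s)^{-1}\phi=(-\Delta_{\R^d}+s)^{-1}\bigl(\phi\pm\phi(\cdot-2t\nu)\bigr),
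\]
where the second equality follows by reflection. In particular, the whole sequence $v_j$ converges weakly to $v$.

\emph{Step 2. Spectral measures.}
By \eqref{eq:mean} and Plancherel's theorem, the convergence $(\phi,v_j)\to(\phi,v)$ means that
\begin{equation}\label{eq:vague}
\int g(|\xi|^2)\hat\phi(\xi)^2\,d\mu_{\Omega_j,0}\longrightarrow
\int g(|\xi|^2)\hat\phi(\xi)^2\bigl(1\pm\cos(2t\nu\cdot\xi)\bigr)\frac{d\xi}{(2\pi)^d}
\end{equation}
for $g(p)=(p+s)^{-1}$, $s>0$. The closed span of these functions in $C_0([0,\infty))$ is an algebra, by partial fractions, and is therefore the whole space by the Stone--Weierstrass theorem. Moreover, $\int\hat\phi^2\,d\mu_{\Omega_j,0}=\|\phi\|_2^2$ by \eqref{eq:mean} and Parseval's identity. Thus \eqref{eq:vague} holds for all $g\in C_0([0,\infty))$. It remains to choose $g(|\xi|^2)=f(\xi)/\hat\phi(\xi)^2$ for $|\xi|\leq1$ and $g=0$ on $[1,\infty)$.
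\end{proof}

\begin{corollary}\label{cor:K}
We have $|K(t)|\lesssim(1+t)^{-1-\beta}$ for $t\geq0$, and $\int_0^\infty K(t)\,dt=\frac14L^{\rm sc}_{\gamma,d-1}$.
\end{corollary}

\begin{proof}
Clearly $K$ is bounded. For $t\geq1$, apply Propositions \ref{prop:bulk} and \ref{prop:blowup} to the balls $\Omega_j=B_j((t-j)\nu)$. This proves the bound. Since $K$ is even and integrable, Fourier inversion in the last variable gives
\[
\int_0^\infty K(t)\,dt=\frac14\int_\R K(t/2)\,dt=\frac14\int_{\R^{d-1}}f(\xi',0)\,\frac{d\xi'}{(2\pi)^{d-1}}\,.\qedhere
\]
\end{proof}

\section{Two-term asymptotics on Lipschitz sets}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h=\lambda^{-1/2}\leq1$ and, for $x\in\Omega$,
\[
e_h(x):=h^d\sum_n(1-h^2\lambda_n)_+^\gamma\,u_n(x)^2-L^{\rm sc}_{\gamma,d}\,.
\]
By scaling, $e_h(x)=E_{(\Omega-x)/h}(0)$. Proposition \ref{prop:bulk} for $d_\Omega(x)\geq h$ and Lemma \ref{lem:nash} for $d_\Omega(x)<h$ give
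\begin{equation}\label{eq:majorant}
|e_h(x)|\leq C\,(1+d_\Omega(x)/h)^{-1-\beta}
\end{equation}
with $C$ independent of $x$ and $h$. We will show that, for every $\chi\in C_c(\R^d)$,
\begin{equation}\label{eq:local}
\lim_{h\to0}\frac1h\int_\Omega\chi\,e_h\,dx=\pm\frac14L^{\rm sc}_{\gamma,d-1}\int_{\partial\Omega}\chi\,d\Haus.
\end{equation}
The theorem is the case where $\chi=1$ on $\overline\Omega$.

If $\supp\chi$ does not meet $\partial\Omega$, then \eqref{eq:local} follows from \eqref{eq:majorant}. By a partition of unity and a rotation, we may therefore assume that $\chi$ is supported in an open set $U$ with
\[
\Omega\cap U=\{x\in U:x_d>\psi(x')\}
\]
for a Lipschitz function $\psi\colon\R^{d-1}\to\R$. Then $d_\Omega(x)\geq c\,(x_d-\psi(x'))$ on $\Omega\cap\supp\chi$ for some $c>0$. The substitution $x=x_h(y,t):=(y,\psi(y)+ht)$ gives
\[
\frac1h\int_\Omega\chi\,e_h\,dx=\int_{\R^{d-1}}\int_0^\infty(\chi e_h)(x_h(y,t))\,dt\,dy\,,
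\]
where $\chi e_h$ is read as zero outside $\supp\chi$. The integrand vanishes for $y$ outside a fixed bounded set and, by \eqref{eq:majorant}, is bounded by a constant times $(1+t)^{-1-\beta}$.

It remains to find its pointwise limit. This is zero if $(y,\psi(y))\notin U$. Otherwise, by Rademacher's theorem, we may assume that $\psi$ is differentiable at $y$. Fix $t>0$. For $z$ in a bounded set and small $h$,
\[
z\in\frac{\Omega-x_h(y,t)}h\quad\Longleftrightarrow\quad z_d+t>\frac{\psi(y+hz')-\psi(y)}h\,,
\]
and the last quotient tends to $\nabla\psi(y)\cdot z'$ locally uniformly. So Proposition \ref{prop:blowup} applies along every sequence $h\to0$, with the half-space $\{z:z_d+t>\nabla\psi(y)\cdot z'\}$. Its boundary has distance $t/J(y)$ from the origin, where $J=\sqrt{1+|\nabla\psi|^2}$. Hence $e_h(x_h(y,t))\to\pm K(t/J(y))$.

By dominated convergence and Corollary \ref{cor:K}, the limit in \eqref{eq:local} exists and equals
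\[
\pm\int_{\R^{d-1}}\chi(y,\psi(y))\int_0^\infty K\Bigl(\frac t{J(y)}\Bigr)dt\,dy
=\pm\frac14L^{\rm sc}_{\gamma,d-1}\int_{\R^{d-1}}\chi(y,\psi(y))J(y)\,dy\,.
\]
Since $J(y)\,dy$ is the surface measure on the graph of $\psi$, this proves \eqref{eq:local}.
\end{proof}

\section{Non-asymptotic bounds on convex sets}\label{sec:convex}

\subsection{Main result of this section}
From now on $\Omega$ is bounded, open and convex. To prove Theorem \ref{thm:convex} we need a rate in Proposition \ref{prop:blowup}. We obtain one where a large ball touches the boundary from the inside, that is, when
\begin{equation}\label{eq:position}
B:=B_\ell(\ell e_d)\subset\Omega\subset\Pi:=\{z_d>0\}\,,\qquad x=te_d\,,\qquad0<t\leq\ell\,.
\end{equation}
Here $e_d$ is the last coordinate vector. Note that $d_\Omega(x)=t$.

\begin{proposition}\label{prop:rate}
Assume \eqref{eq:position} with $\ell=\epsilon^{-4}$, $0<\epsilon\leq1$ and $t\leq1/\epsilon$. Then
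\[
|E_\Omega(x)\mp K(t)|\lesssim\frac{\epsilon^\beta}{1+t}\,.
\]
\end{proposition}

We use two classical facts about convex sets. First, for both boundary conditions,
\begin{equation}\label{eq:H2}
\dom H\subset H^2(\Omega)\qquad\text{and}\qquad\|D^2u\|_2\leq\|Hu\|_2\quad\text{for }u\in\dom H\,;
\end{equation}
see \cite[Sections 3.1 and 3.2]{Gr}. Second, let $k_s(x,z)$ be the kernel of $e^{-sH}$ and $V(x)=|\Omega\cap B_1(x)|$. The bound of Li and Yau \cite{LY} (see also \cite[Theorem 5.5.6]{Da}) states that
\[
0\leq k_1(x,z)\leq C_d\,V(x)^{-1/2}V(z)^{-1/2}e^{-|x-z|^2/5}.
\]
In the Dirichlet case it follows by comparison with the free kernel. By convexity,
\begin{equation}\label{eq:doubling}
|\Omega\cap B_s(z)|\leq s^d\,V(z)\qquad\text{for }z\in\Omega\,,\ s\geq1\,.
\end{equation}
In particular $V(x)\leq(1+|x-z|)^dV(z)$. Since also $f(\xi)\leq e^{1-|\xi|^2}$, we obtain
\begin{equation}\label{eq:LY}
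k_1(x,z)\lesssim V(x)^{-1}\qquad\text{and}\qquad|E_\Omega(x)|\lesssim V(x)^{-1}\qquad\text{for all }x,z\in\Omega\,.
\end{equation}

\subsection{The heat kernel at complex times}
Comparison with the half-space heat kernel at real times is the method of \cite{Br,FL26a}. We extend the comparison to complex times with only a polynomial loss, and this is what removes the logarithm. Let
\[
dm_t=(2\pi)^{-d}\bigl(1\pm\cos(2t\xi_d)\bigr)\,d\xi\,,\qquad\text{so that}\qquad E_\Omega(x)\mp K(t)=\int f\,d(\mu_{\Omega,x}-m_t)\,.
\]

\begin{lemma}\label{lem:complex}
Assume \eqref{eq:position} with $\ell\geq1$. Then, for all $\tau\in\R$,
\[
\Bigl|\int e^{-(2+i\tau)|\xi|^2}\,d(\mu_{\Omega,x}-m_t)\Bigr|\lesssim\ell^{-1/2}+\ell^{-1}(1+|\tau|)^3.
\]
\end{lemma}

\begin{proof}
Let $a=k_1(x,\cdot)$, extended by zero outside $\Omega$. Since $V(x)\gtrsim1$, \eqref{eq:LY} gives $0\leq a\lesssim1$ and
\begin{equation}\label{eq:a}
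\|(H+1)a\|_2^2=\sum_n(1+\lambda_n)^2e^{-2\lambda_n}u_n(x)^2\lesssim k_1(x,x)\lesssim1\,.
\end{equation}
The quantity to be estimated is thus $\lesssim1$, and we may assume $1+|\tau|\leq\ell$. For $\operatorname{Re}\zeta>0$ put
\[
\Gamma_\zeta(z)=(4\pi\zeta)^{-d/2}e^{-|z|^2/(4\zeta)},\qquad w_\zeta(z)=\Gamma_\zeta(z-x)\pm\Gamma_\zeta(z+x)\,.
\]
We abbreviate $q=|z-x|$.

\emph{Step 1. Boundary values.}
If $z\in\overline\Pi\setminus B$, then $2\ell z_d\leq|z|^2$. Moreover $q\geq t$, because $B_t(x)\subset B$. Hence
\begin{equation}\label{eq:flat}
|z|\leq2q\qquad\text{and}\qquad0\leq z_d\leq2q^2/\ell\qquad\text{on }\overline\Pi\setminus B\,.
\end{equation}
Let $z\in\partial\Omega$ have an outer unit normal $\nu$. As $\ell(e_d+\nu)\in\overline\Omega$, convexity gives
\begin{equation}\label{eq:normal}
\tfrac\ell2|e_d+\nu|^2=\ell(e_d+\nu)\cdot\nu\leq z\cdot\nu\leq z\cdot(e_d+\nu)\leq|z||e_d+\nu|\,.
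\end{equation}
Therefore $|e_d+\nu|\leq2|z|/\ell$ and $0\leq z\cdot\nu\leq8q^2/\ell$.

Now $\Gamma_\zeta(z+x)=\kappa\,\Gamma_\zeta(z-x)$ with $\kappa=e^{-tz_d/\zeta}$. On $\partial\Omega$ we have $|\kappa|\leq1$ and $|1-\kappa|\leq tz_d/|\zeta|\leq2q^3/(\ell|\zeta|)$. Let $b_\zeta$ be the error in the boundary condition, namely
\begin{align*}
b_\zeta&:=w_\zeta=(1-\kappa)\,\Gamma_\zeta(z-x)&&\text{if }\#={\rm D}\,,\\
b_\zeta&:=\partial_\nu w_\zeta=\frac{(1-\kappa)\,x\cdot\nu-(1+\kappa)\,z\cdot\nu}{2\zeta}\,\Gamma_\zeta(z-x)&&\text{if }\#={\rm N}\,.
\end{align*}
The preceding bounds show that, almost everywhere on $\partial\Omega$,
\begin{equation}\label{eq:b}
|b_\zeta|\lesssim\frac{|\Gamma_\zeta(z-x)|}\ell\times
\begin{cases}q^3/|\zeta|&\text{if }\#={\rm D}\,,\\ q^2/|\zeta|+q^4/|\zeta|^2&\text{if }\#={\rm N}\,.\end{cases}
\end{equation}

By \eqref{eq:normal}, the vector field $X=z/\ell-e_d$ satisfies $X\cdot\nu\geq1$. Also $|X|\leq1+q/\ell$. The divergence theorem for $|F|X$ gives
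\begin{equation}\label{eq:trace}
\int_{\partial\Omega}|F|\,d\Haus\lesssim\int_\Omega\bigl(|F|+(1+q/\ell)|\nabla F|\bigr)\,dz\qquad\text{for }F\in W^{1,1}(\Omega)\,.
\end{equation}
Finally, for $U\in\dom H$, Green's formula reads
\begin{equation}\label{eq:green}
\int_\Omega(w_\zeta HU+U\Delta w_\zeta)\,dz=
\begin{cases}-\int_{\partial\Omega}b_\zeta\,\partial_\nu U\,d\Haus&\text{if }\#={\rm D}\,,\\
\phantom{-}\int_{\partial\Omega}b_\zeta\,U\,d\Haus&\text{if }\#={\rm N}\,.\end{cases}
\end{equation}

\emph{Step 2. Real times.}
We claim that
\begin{equation}\label{eq:real}
\|w_1-a\|_{L^2(\Pi)}^2\lesssim\ell^{-1}.
\end{equation}
By \eqref{eq:flat}, the part of $\Pi\setminus\Omega$ where $q\leq j$ has measure $\lesssim j^{d+1}/\ell$. As $|w_1|\lesssim e^{-q^2/4}$ in $\Pi$, summation over $j=1,2,\ldots$ shows that $\Pi\setminus\Omega$ contributes $\lesssim\ell^{-1}$. It remains to consider $\Omega$.

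In the Dirichlet case, $w_s-k_s(x,\cdot)$ is the solution of the heat equation in $\Omega$ with initial value zero and boundary values $b_s$. Let $c=\frac{d-1}{4d}<\frac14$ and $\Phi_s=s^{(1-d)/2}e^{-cq^2/s}$. Then
\[
(\partial_s-\Delta)\Phi_s=c(1-4c)q^2s^{-2}\Phi_s\geq0\,,
\]
and $|b_s|\lesssim\ell^{-1}\Phi_s$ by \eqref{eq:b}. The maximum principle gives $|w_1-a|\lesssim\ell^{-1}e^{-cq^2}$ in $\Omega$, which implies \eqref{eq:real}.

In the Neumann case, let $v=(w_1-a)|_\Omega$ and $U_s=e^{-(1-s)H}v$, so that $|U_s|\leq\|v\|_\infty\lesssim1$. The function $s\mapsto\int_\Omega U_sw_s$ tends to $U_0(x)=\int_\Omega va$ as $s\to0$ and to $\int_\Omega vw_1$ as $s\to1$. Its derivative is given by \eqref{eq:green}. By \eqref{eq:b} and \eqref{eq:trace},
\[
\int_\Omega v^2\,dz\lesssim\frac1\ell\int_0^1\!\!\int_{\partial\Omega}s^{-d/2}e^{-q^2/(8s)}\,d\Haus\,ds\lesssim\frac1\ell\int_0^1\frac{ds}{\sqrt s}\,,
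\]
and \eqref{eq:real} follows again.

\emph{Step 3. Complex times.}
For $\theta$ between $0$ and $\tau$, let $\zeta=1+i\theta$ and $U_\theta=e^{-i(\tau-\theta)H}a$. By \eqref{eq:H2} and \eqref{eq:a}, $\|U_\theta\|_{H^2}\lesssim1$. By \eqref{eq:b},
\[
|b_\zeta|\lesssim\ell^{-1}|\zeta|^2G\,,\qquad G:=|\zeta|^{-d/2}e^{-q^2/(8|\zeta|^2)}.
\]
Since $1\leq|\zeta|\leq\ell$, the function $(1+q/\ell)(G+|\nabla G|)$ has $L^2$-norm $\lesssim1$. So \eqref{eq:green}, \eqref{eq:trace} and the Cauchy--Schwarz inequality give
\[
\Bigl|\frac d{d\theta}\int_\Omega U_\theta\,w_{1+i\theta}\,dz\Bigr|\lesssim\frac{|\zeta|^2}\ell\int_{\partial\Omega}G\,(|U_\theta|+|\nabla U_\theta|)\,d\Haus\lesssim\frac{|\zeta|^2}\ell\,.
\]
Integrating in $\theta$, we find
\[
\Bigl|\int_\Pi a\,w_{1+i\tau}\,dz-\int_\Omega w_1\,e^{-i\tau H}a\,dz\Bigr|\lesssim\frac{(1+|\tau|)^3}\ell\,.
\]
Both $w_{1+i\tau}$ and $e^{-i\tau H}a$ have $L^2$-norm $\lesssim1$. By \eqref{eq:real}, we may therefore replace $a$ by $w_1$ in the first integral, and $w_1$ by $a$ in the second, at a cost $\lesssim\ell^{-1/2}$. This proves the lemma, because
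\begin{align*}
\int_\Pi w_1w_{1+i\tau}\,dz&=\Gamma_{2+i\tau}(0)\pm\Gamma_{2+i\tau}(2x)=\int e^{-(2+i\tau)|\xi|^2}\,dm_t\,,\\
\int_\Omega a\,e^{-i\tau H}a\,dz&=\int e^{-(2+i\tau)|\xi|^2}\,d\mu_{\Omega,x}\,.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{prop:rate}}
Fix a smooth $\chi\colon\R\to[0,1]$ that vanishes on $(-\infty,\frac12]$ and equals one on $[1,\infty)$. Put
\[
g(p)=e^{2p}(1-p)_+^\gamma\,\chi\Bigl(\frac{1-p}\epsilon\Bigr),\qquad f_\epsilon(\xi)=e^{-2|\xi|^2}g(|\xi|^2)\,.
\]
The difference $f-f_\epsilon$ is bounded by $\epsilon^\beta$ and supported in $S=\{\xi:1-\epsilon\leq|\xi|\leq1\}$. Clearly $m_t(S)\lesssim\epsilon\lesssim(1+t)^{-1}$. Also $\mu_{\Omega,x}(S)\lesssim(1+t)^{-1}$, by Proposition \ref{prop:bulk} if $t\geq1$ and because $k_1(x,x)\lesssim1$ if $t<1$. So the contribution of $f-f_\epsilon$ to $\int f\,d(\mu_{\Omega,x}-m_t)$ obeys the claimed bound.

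The Schwartz function $g$ vanishes for $p>1-\epsilon/2$ and satisfies $|g^{(j)}(p)|\lesssim(1-p)^{\beta-j}$ for $p<1$ and $j\leq5$. Thus $\|g\|_1+\|g^{(j)}\|_1\lesssim\epsilon^{1+\beta-j}$ for $j=2,5$. With $T=1+|\tau|$ this gives
\[
|\hat g(\tau)|\lesssim\epsilon^{1+\beta}\min\{(\epsilon T)^{-2},(\epsilon T)^{-5}\}\,.
\]
Since $f_\epsilon(\xi)=\frac1{2\pi}\int\hat g(\tau)e^{-(2-i\tau)|\xi|^2}d\tau$, Lemma \ref{lem:complex} yields
\begin{align*}
\Bigl|\int f_\epsilon\,d(\mu_{\Omega,x}-m_t)\Bigr|
&\lesssim\int_\R|\hat g(\tau)|\,(\epsilon^2+\epsilon^4T^3)\,d\tau\\
&\lesssim\epsilon^{1+\beta}\int_\R\bigl(T^{-2}+\epsilon\min\{\epsilon T,(\epsilon T)^{-2}\}\bigr)\,d\tau\lesssim\epsilon^{1+\beta}.
\end{align*}
As $\epsilon\leq2/(1+t)$, the proof is complete.\qed

\subsection{Proof of Theorem \ref{thm:convex}}
By scaling we may assume $\lambda=1$. Write $r=r_{\rm in}(\Omega)$ and $P=\Haus(\partial\Omega)$. By Corollary \ref{cor:K},
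\[
\mathcal R_\Omega^\#(1)=\int_\Omega E_\Omega\,dx\mp P\int_0^\infty K\,dt\,.
\]

\emph{The case $r\geq2$.}
Let $\epsilon=r^{-1/5}$ and $\ell=\epsilon^{-4}=\epsilon r$. By Lemma \ref{lem:levels}, the level sets $\{d_\Omega=t\}$, $0<t<r$, have area at most $P$. For $t\leq1/\epsilon$ they contain a set $\Sigma_t$ with $0\leq P-\Haus(\Sigma_t)\lesssim\epsilon P$ on which Proposition \ref{prop:rate} applies. Let $\Sigma$ be the union of these $\Sigma_t$. The co-area formula and Corollary \ref{cor:K} give
\[
\Bigl|\int_\Sigma E_\Omega\,dx\mp P\int_0^\infty K\,dt\Bigr|
\lesssim P\Bigl(\int_0^{1/\epsilon}\frac{\epsilon^\beta\,dt}{1+t}+\epsilon+\int_{1/\epsilon}^\infty\frac{dt}{t^{1+\beta}}\Bigr)
\lesssim P\epsilon^\beta\ln(1+1/\epsilon)\,.
\]
Let $Z$ be the set from Lemma \ref{lem:tips}. By Proposition \ref{prop:bulk} and \eqref{eq:LY}, we have $|E_\Omega|\lesssim(1+d_\Omega)^{-1-\beta}$ outside $Z$. Hence
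\[
\int_{\Omega\setminus\Sigma}|E_\Omega|\,dx\lesssim\int_Z\frac{dx}V+\int_{\Omega\setminus\Sigma}(1+d_\Omega)^{-1-\beta}\,dx\lesssim P\,(r^{-1}+\epsilon+\epsilon^\beta)\,.
\]
Altogether, $|\mathcal R_\Omega^\#(1)|\lesssim Pr^{-\beta/5}\ln r$. Since this holds for every $\beta<\min\{\gamma,1\}$, the logarithm can be dropped.

\emph{The case $r<2$.}
As $|\Omega|\leq rP$, the volume term and the boundary term are both $\lesssim P$. The Riesz mean is at most $e\Tr e^{-H}$. In the Dirichlet case this is $\lesssim|\Omega|\lesssim P$. In the Neumann case we pass to $\Omega'=(2/r)\Omega$, which has inradius $2$ and whose eigenvalues are no larger. By \eqref{eq:LY} and Lemma \ref{lem:tips}, its heat trace at time one is $\lesssim|\Omega'|\lesssim r^{1-d}P$. This completes the proof.\qed

\appendix

\section{Facts from convex geometry}\label{app}

Let $\Omega$ be bounded, open and convex, with inradius $r$ and surface area $P$. After a translation, $B_r\subset\Omega$. For $0<t<r$ the set $\Omega_t=\{d_\Omega\geq t\}$ is convex, with boundary $\{d_\Omega=t\}$. By convexity,
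\begin{equation}\label{eq:inclusions}
(1-t/r)\Omega\subset\Omega_t\qquad\text{and}\qquad\Omega+B_s\subset(1+s/r)\Omega\quad\text{for }s>0\,.
\end{equation}
The nearest point projection onto a closed convex set is $1$-Lipschitz, and consequently surface area is monotone under inclusion of convex sets \cite{Sc}.

Part (a) of the next lemma appears in \cite{La}. Part (b) is a version of the rolling ball lemma of McMullen \cite{Mc} and Sch\"utt and Werner \cite{SW}.

\begin{lemma}\label{lem:levels}
\textup{(a)} For $0<t<r$ we have $(1-t/r)^{d-1}P\leq\Haus(\partial\Omega_t)\leq P$. In particular, $|\Omega|\leq rP$.

\textup{(b)} For $0<t<\ell<r$ let $\Sigma_t=\{x\in\partial\Omega_t:\dist(x,\Omega_\ell)=\ell-t\}$. Then $\Haus(\Sigma_t)\geq(1-\ell/r)^{d-1}P$, and every $x\in\Sigma_t$ satisfies \eqref{eq:position} after a rigid motion.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:inclusions}, monotonicity and the co-area formula.

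Let $x\in\Sigma_t$, and let $c\in\Omega_\ell$ and $y\in\partial\Omega$ be nearest to $x$. Then $\ell\leq|c-y|\leq|c-x|+|x-y|=\ell$. So $x$ lies on the segment $[c,y]$, and the ball $B_\ell(c)\subset\Omega$ touches $\partial\Omega$ at $y$. A supporting hyperplane at $y$ is tangent to this ball, which gives \eqref{eq:position}.

Conversely, let $c\in\partial\Omega_\ell$, let $y\in\partial\Omega$ be nearest to $c$, and let $x\in[c,y]$ have distance $t$ from $y$. Since $d_\Omega$ is $1$-Lipschitz, $d_\Omega(x)=t$ and $c$ is the point of $\Omega_\ell$ nearest to $x$. Thus the projection onto $\Omega_\ell$ maps $\Sigma_t$ onto $\partial\Omega_\ell$. Hence $\Haus(\Sigma_t)\geq\Haus(\partial\Omega_\ell)$, and (a) applies.
\end{proof}

\begin{lemma}\label{lem:tips}
Let $r\geq2$ and $Z=\Omega\setminus(\Omega_1+B_3)$. Then $V\gtrsim1$ on $\Omega\setminus Z$, and
\[
\int_\Omega\frac{dx}V\lesssim|\Omega|\,,\qquad\int_Z\frac{dx}V\lesssim\frac Pr\,.
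\]
\end{lemma}

\begin{proof}
If $x\in\Omega\setminus Z$, then $\Omega\cap B_4(x)$ contains a unit ball, so $V(x)\gtrsim1$ by \eqref{eq:doubling}.

For $x\in\Omega$ and $y\in B_{1/2}(x)$ we have $V(x)\geq|\Omega\cap B_{1/2}(y)|>0$. Integrating the reciprocals in $y$ and $x$, we get, for measurable $A\subset\Omega$,
\[
|B_{1/2}|\int_A\frac{dx}V\leq\int_{A+B_{1/2}}\frac{|A\cap B_{1/2}(y)|}{|\Omega\cap B_{1/2}(y)|}\,dy\leq|A+B_{1/2}|\,.
\]
For $A=\Omega$ the right side is $\lesssim|\Omega|$ by \eqref{eq:inclusions}. For $A=Z$ it is at most $|\Omega+B_1|-|\Omega_1+B_2|$, because $Z+B_{1/2}$ and $\Omega_1+B_2$ are disjoint subsets of $\Omega+B_1$. By the co-area formula, monotonicity and \eqref{eq:inclusions},
\[
|\Omega+B_1|-|\Omega_1|\leq2(1+1/r)^{d-1}P\,,\qquad|\Omega_1+B_2|-|\Omega_1|\geq2(1-1/r)^{d-1}P\,.
\]
The difference of the right sides is $\lesssim P/r$.
\end{proof}

\end{document}
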